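\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}

\newlist{parlist}{enumerate}{1}
\setlist[parlist]{label=(\arabic*),wide=0pt,topsep=0pt}
\theoremstyle{definition}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Definition}[Lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TFT}{\mathcal{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
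\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\Sym}{Sym}

\title{Derived Block Spaces and the Kernels of\\ Mapping Class Group Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the derived block spaces of a modular category can be infinitely more faithful than its ordinary block spaces, and we determine the sets of degrees in which this can happen. For any modular category, the kernel of the mapping class group action on the derived block spaces up to degree~$m$ drops only finitely often as~$m$ grows. Conversely, for a closed surface of genus at least three, every finite set of positive integers is, for some modular category over~$\C$, exactly the set of degrees in which the kernel drops by infinite index. In each of these degrees, a nonabelian free subgroup of the Torelli group acts faithfully, although it acts trivially in all lower degrees.
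\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

By the work of V.~Lyubashenko, a modular category gives rise to projective representations of mapping class groups even when it is not semisimple (cf.~\cite{L1}, \cite{L2}). Much of the interest in this case comes from the fact that Dehn twists can then act with infinite order, so that these representations may detect more mapping classes than the semisimple ones (cf.~\cite{Ko}). S.~Lentner, S.~Mierach, C.~Schweigert, and Y.~Sommerh\"auser showed in~\cite{LMSS1} that the block space of a closed surface~$\Sigma_g$ is the first member of a sequence of such representations, the derived block spaces
\[\TFT^m(\Sigma_g) = \Ext^m(\1, L^{\ot g}),\]
where $L$ is the coend of the category. Versions at the level of complexes were constructed in~\cite{SW} and~\cite{N}.

The basic question about these spaces is whether they see more of the mapping class group than the space in degree zero. In~\cite{LMSS2}, the same authors found that, for the torus and the Drinfel'd double of~$S_3$ in characteristic three, some derived block spaces carry representations that do not occur in degree zero. For doubles of finite groups, however, the action in all degrees factors through one finite group. These examples therefore leave open whether the higher degrees can detect infinitely many new classes, and whether degree zero, or some universal range of degrees, determines the kernel up to finite index.

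The present article answers both questions. Let~$K_m$ be the group of those mapping classes of~$\Sigma_g$ that act as scalars on each of $\TFT^0(\Sigma_g), \dots, \TFT^m(\Sigma_g)$. It is elementary that the chain $K_0 \supset K_1 \supset \cdots$ becomes stationary. Our main result, Theorem~\ref{Main}, states that for $g \ge 3$ nothing else restricts the degrees in which this chain drops by infinite index: Given a finite set of positive integers, there is a modular category over~$\C$ for which $K_{m-1}/K_m$ is infinite exactly when $m$ belongs to this set. For these~$m$, the group~$K_{m-1}$ contains a nonabelian free subgroup of the Torelli group that acts faithfully on~$\TFT^m(\Sigma_g)$. So this representation cannot be obtained from those of lower degree by tensor products, duals, and subquotients, not even on a subgroup of finite index. The theorem compares kernels; it does not decide the open problem whether some modular category yields a faithful representation.

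The construction rests on a balance of charges. The derived block spaces of the double of a finite supergroup are sums, over finite covers of the surface, of an exterior algebra on twisted cohomology tensored with a symmetric power whose exponent is the degree~$m$. We pass to a simple current extension in which the covers with a nontrivial class in a certain second cohomology group carry a charge~$n$. The exterior algebra can compensate a charge of at most~$2g$, so these covers remain invisible until the symmetric power supplies the remaining $n-2g$ units. It is then necessary to show that they detect mapping classes that all the visible covers miss.

Several ingredients are known. Exterior algebras on homology appear as block spaces in~\cite{Ke}, and in the derived setting in~\cite{CDGG}. Our computation of the action on the coend extends the one for finite groups in~\cite{LMSS2}. The representations on twisted cohomology are the higher Prym representations, whose monodromy is studied in~\cite{Lo}, \cite{GLLM}, and~\cite{LLS}; the use of a handle over which the cover is trivial is taken from this circle of ideas. The second homology class of a cover is the invariant used in~\cite{DT}.

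Section~\ref{Sec1} is purely topological and compares the kernels of certain Prym representations. Section~\ref{Sec2} constructs modular categories from supergroups and identifies their mapping class group actions. In Section~\ref{Sec3}, we compute the derived block spaces and prove the main result.

We follow the conventions of~\cite{LMSS1}. In particular, modular categories are finite, but not necessarily semisimple. Except in Paragraph~\ref{Derived}, the base field is~$\C$. We write $[a,b] = aba^{-1}b^{-1}$, and $\mu_n$ is the group of $n$th roots of unity.

\section{Mapping class groups} \label{Sec1}
\subsection{Local systems} \label{Local}
We denote the mapping class groups of~$\Sigma_g$ and of the surface~$\Sigma_{g,1}$ with one boundary component by~$\Gamma_g$ and~$\Gamma_{g,1}$. The fundamental group~$F$ of~$\Sigma_{g,1}$, based on the boundary, is free on generators $\alpha_1, \beta_1, \dots, \alpha_g, \beta_g$. The group $\Gamma_{g,1}$ acts on~$F$ and fixes
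\[\delta = ([\alpha_1,\beta_1] \cdots [\alpha_g,\beta_g])^{-1}.\]
Killing~$\delta$ yields the fundamental group~$\pi$ of~$\Sigma_g$. Throughout this section, we assume that $g \ge 3$.

By a local system, we mean a unitary representation~$\tau$ of~$\pi$ with finite image on a finite-dimensional space~$V$. If $C_\tau$ is the space of crossed homomorphisms from~$F$ to~$V$, the cohomology of~$\Sigma_g$ with coefficients in~$\tau$ is computed by the complex
\begin{equation} \label{Complex}
V \xrightarrow{\;d^0\;} C_\tau \xrightarrow{\;d^1\;} V,
\end{equation}
where $d^0(v)(\gamma) = v - \tau(\gamma)v$ and $d^1(c) = c(\delta)$. We write $H(\tau)$ for the first cohomology group. A class $\varphi \in \Gamma_{g,1}$ that fixes~$\tau$ acts on this complex, by $c \mapsto c \circ \varphi^{-1}$ in the middle and by the identity at both ends. Poincar\'e duality gives equivariant isomorphisms $H(\tau) \cong H_1(\Sigma_g,\tau)$ and $H(\tau^*) \cong H(\tau)^*$.

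\begin{Lemma} \label{Det}
The determinant of the action on~$H(\tau)$ takes only finitely many values.
\end{Lemma}
\begin{proof}
Evaluation on the generators identifies the space of crossed homomorphisms with~$V^{2g}$. We write $\varphi^{-1}$ as a product of Nielsen transformations. Each of them induces a map between two such spaces whose determinant lies in the finite group $\pm\det \tau(F)$. So the same holds for the determinant on~$C_\tau$. This equals the determinant on~$H(\tau)$, because $\varphi$ acts trivially on $\Img(d^0)$ and on $C_\tau/\Ker(d^1)$.
\end{proof}

\subsection{Dehn twists} \label{Dehn}
Let $c$ be a simple closed curve. A vector~$e$ fixed by~$\tau(c)$ defines a class $c \ot e$ in $H_1(\Sigma_g,\tau)$. Using the nondegenerate skew-Hermitian intersection form, we set
\[\nu_c(v) = \sum_e \langle v, c \ot e \rangle \; c \ot e,\]
where $e$ runs through an orthonormal basis of the fixed space of~$\tau(c)$. This operator has square zero, and it vanishes if and only if all classes $c \ot e$ vanish. If $N$ is a multiple of the order of~$\tau(c)$, the power~$\fd_c^N$ of the Dehn twist fixes~$\tau$. By the Picard-Lefschetz formula, it acts on~$H(\tau)$ as $1 + N\nu_c$, for a suitable sign convention.

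A subsurface~$Y$ of genus one with one boundary component will be called a handle. We say that $Y$ is $\tau$-trivial if $\tau$ is trivial on its fundamental group. For any connected subsurface~$Y$, we denote the space of flat sections over~$Y$ by~$V^Y$.

\begin{Lemma} \label{Twists}
\leavevmode
\begin{enumerate}
\item If $c$ is nonseparating, $\tau(c)=1$, and $\tau$ has nonabelian image, then $\nu_c \ne 0$.
\item If $c$ separates~$\Sigma_g$ into~$Y$ and~$Y'$ and $\tau(c)=1$, then $\nu_c=0$ if and only if $V = V^Y + V^{Y'}$.
\item Suppose that $Y$ is a $\tau$-trivial handle, that $c$ is a nonseparating curve disjoint from~$Y$, and that $c'$ is a band sum of~$c$ and~$\partial Y$. Then $\nu_{\partial Y}=0$ and $\nu_c = \nu_{c'}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By the exact sequence of the pair $(\Sigma_g,c)$, we have $c \ot e = 0$ if and only if $e$ is the difference of the two boundary values of a flat section on the surface cut along~$c$. This proves the second assertion. In the first assertion, $\nu_c=0$ would force $\tau$ to be trivial on the cut surface, and therefore to have cyclic image. For the third assertion, $\nu_{\partial Y}=0$ follows from the second. The curves $c$ and~$c'$ bound a subsurface whose fundamental group is generated by that of~$Y$ together with either curve. The fixed vectors along either curve therefore extend over this subsurface, and $c \ot e = \pm\, c' \ot e$.
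\end{proof}

\subsection{Handles} \label{Handles}
Trivial curves and trivial handles will be supplied by the following lemma:

\begin{Lemma} \label{Exist}
Let $Y$ be a subsurface of genus~$h$ with one boundary component, and suppose that $\tau(\pi_1(Y))$ has a cyclic subgroup of index at most two. If $h \ge 2$, then $Y$ contains a nonseparating curve~$c$ with $\tau(c)=1$. If $h \ge 3$, it contains a $\tau$-trivial handle.
\end{Lemma}
\begin{proof}
A homomorphism from $H_1(Y,\Z)$ to a cyclic group lifts to~$\Z$, and the lift is a multiple of a primitive class. The mapping class group of~$Y$ acts transitively on primitive classes (cf.~\cite[Chap.~6]{FM}), so there is a geometric symplectic basis on which the homomorphism vanishes with at most one exception. Applying this to the quotient by the given cyclic subgroup, we find a subsurface of genus $h-1$ on which $\tau$ has cyclic image. A second application gives both assertions.
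\end{proof}

From one handle, we obtain many others by sliding. Let $a$ and~$b$ be curves that intersect once and have the handle~$Y$ as a regular neighborhood, and let $w \in \pi_1(\Sigma_g \setminus Y)$. We cut the surface along~$b$, push one of the two new boundary circles along~$w$, and glue back. This diffeomorphism fixes~$b$. For the appropriate direction of the push, it sends~$a$ to a simple closed curve~$a_w$ that represents~$wa$ modulo the normal closure of~$b$. Since $a_w$ intersects~$b$ once, these two curves determine a handle~$Y_w$.

\subsection{A dihedral local system} \label{Dihedral}
For an odd prime~$\ell$, let $\Dih_\ell \subset \mathrm{O}(2)$ be the dihedral group of order~$2\ell$, generated by a reflection~$s$ and a rotation~$\zeta$. Adjoining the scalar $\mathrm{i} = \sqrt{-1}$, we get a group
\[Q_\ell = \Dih_\ell \times \mu_4\]
acting on $U = \C^2$. There are two homomorphisms $x,y \colon Q_\ell \to \Z/2$ with
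\[\Ker(x) = \langle \zeta \rangle \times \mu_4 \qquad \text{and} \qquad \Ker(y) = \Dih_\ell \times \mu_2.\]
The first kernel is cyclic and is the centralizer of the unique subgroup of order~$\ell$. The second is generated by the involutions. Therefore, $x$ and~$y$ are invariant under all automorphisms of~$Q_\ell$. We also note that every element with a nonzero fixed vector lies in~$\Ker(y)$, and that the commutator subgroup~$\langle\zeta\rangle$ acts freely on $U \setminus \{0\}$.

\begin{Definition}
A homomorphism $\tau \colon \pi \to Q_\ell$ is called odd if the cup product of $x \circ \tau$ and $y \circ \tau$ is nonzero in $H^2(\Sigma_g,\Z/2)$. Otherwise, it is called even.
\end{Definition}

We define $\sigma = \sigma_\ell \colon \pi \to Q_\ell$ by
\[\sigma(\alpha_1) = s, \qquad \sigma(\beta_1) = \mathrm{i}, \qquad \sigma(\alpha_2) = \zeta,\]
and by mapping the other generators to the unit element. This homomorphism is surjective and odd. Since $g \ge 3$, the last handle is $\sigma$-trivial.

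\begin{Proposition} \label{Simple}
Let $\Delta \subset \Gamma_{g,1}$ be a subgroup of finite index that fixes~$\sigma$. Then the Zariski closure of its image in $\mathrm{GL}(H(\sigma))$ has a simple Lie algebra~$\mathfrak{g}$.
\end{Proposition}
\begin{proof}
\begin{parlist}
\item
The Lie algebra $\mathfrak{g}$ contains all operators~$\nu_c$. Let $Y$ be the last handle, with its curves~$a$ and~$b$. If $\sigma(w)$ is a reflection in~$\Dih_\ell$, we choose a unit vector~$e_w$ on its axis and set $v_w = a_w \ot e_w$. Then $\langle v_w, b \ot e \rangle = \pm (e_w,e)$, so $\nu_{a_w}$ has rank one and its image is spanned by~$v_w$.

We claim that the vectors~$v_w$ and the subspace $b \ot U$ span~$H(\sigma)$. Attaching a disk along~$b$ gives a space that is homotopy equivalent to $\Sigma_{g-1} \vee S^1$, and its first homology is
\[H(\sigma)/(b \ot U) = H_1(\Sigma_{g-1},\sigma) \oplus (a \ot U).\]
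There, $v_w$ becomes $w \ot e_w + a \ot e_w$. For $k \in \Ker(\sigma)$, the difference $v_{kw} - v_w$ therefore becomes $k \ot e_w$. These classes span $H_1(\Sigma_{g-1},\sigma)$, because the axes span~$U$ and the homology of the finite cover determined by~$\sigma$ surjects onto that of the base. Modulo these classes, the $v_w$ span $a \ot U$. This proves the claim.

\item
Let $X \ne 0$ be a $\mathfrak{g}$-invariant subspace. By the first step, $X$ is not orthogonal to both $b \ot U$ and all~$v_w$. If it is not orthogonal to $b \ot U$, applying~$\nu_b$ shows that it contains a nonzero vector $b \ot e$, which pairs nontrivially with some~$v_w$. In either case, applying~$\nu_{a_w}$ shows that $X$ contains some~$v_w$. It then also contains $\nu_b(v_w) = \pm\, b \ot e_w$. As $\ell$ is odd, no two axes are orthogonal. Hence $X$ contains all~$v_{w'}$, and then all of $b \ot U$. So $\mathfrak{g}$ acts irreducibly.

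\item
By Lemma~\ref{Det}, the elements of~$\mathfrak{g}$ have trace zero, so $\mathfrak{g}$ is semisimple. If it were not simple, $H(\sigma)$ would be a tensor product of two spaces of dimension at least two, and every nilpotent element of~$\mathfrak{g}$ would have the form $n_1 \ot 1 + 1 \ot n_2$ with nilpotent $n_1$ and~$n_2$. Such an operator cannot have rank one, but $\nu_{a_w}$ does. \qedhere
\end{parlist}
\end{proof}

\subsection{Comparison of kernels} \label{Compare}
Independence of Zariski closures would not suffice for our purposes, since we need actual elements in kernels. These will be products of powers of Dehn twists.

\begin{Proposition} \label{Kernel}
Let $\tau$ be a local system whose image has a cyclic subgroup of index at most two, and let $\Delta \subset \Gamma_{g,1}$ be a subgroup of finite index that fixes~$\sigma$ and~$\tau$. If the kernel of~$\Delta$ on~$H(\tau)$ has finite image on~$H(\sigma)$, then $\Ker(\tau) \subset \Ker(\sigma)$.
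\end{Proposition}
\begin{proof}
\begin{parlist}
\item
We first show that every $\tau$-trivial handle~$Y$ is $\sigma$-trivial. The complement~$Y'$ has genus at least two, so by Lemma~\ref{Exist} it contains a nonseparating curve~$c$ with $\sigma(c)=1$. Let $c'$ be a band sum of~$c$ and~$\partial Y$. For sufficiently divisible~$N$, the classes $\fd_{\partial Y}^N$ and $\fd_c^N \fd_{c'}^{-N}$ lie in~$\Delta$ and act trivially on~$H(\tau)$ by Lemma~\ref{Twists}. On~$H(\sigma)$, they are unipotent and of finite order, and therefore trivial. So we have on~$H(\sigma)$ that
\[\nu_{\partial Y} = 0 \qquad \text{and} \qquad \nu_{c'} = \nu_c \ne 0.\]
Now $\sigma(c')$ is conjugate to $\sigma(\partial Y)^{\pm 1}$, which is a commutator. It must have a nonzero fixed vector, so $\sigma(\partial Y) = 1$.

It follows that $\sigma$ has abelian image on~$Y$ and that $U = U^Y + U^{Y'}$. If $U^{Y'} = U$, the image of~$\sigma$ would be abelian. If both summands were nonzero, it would lie in~$\Ker(y)$. As $\sigma$ is surjective, we conclude that $U^Y = U$.

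\item
By Lemma~\ref{Exist}, there is a $\tau$-trivial handle~$Y$. It is also $\sigma$-trivial, so both homomorphisms factor through the quotient of~$\pi$ obtained by collapsing~$Y$. Every element of this quotient is represented by some $w \in \pi_1(\Sigma_g \setminus Y)$. If $\tau(w)=1$, the handle~$Y_w$ from Paragraph~\ref{Handles} is $\tau$-trivial. It is then $\sigma$-trivial, which means that $\sigma(w)=1$. \qedhere
\end{parlist}
\end{proof}

\begin{Cor} \label{Free}
Let $\LL$ be a finite set of local systems, each of which is a character or a homomorphism to some~$Q_{\ell'}$. Suppose that $\LL$ contains no odd homomorphism to~$Q_\ell$, and let $\Delta \subset \Gamma_{g,1}$ be a subgroup of finite index that fixes~$\sigma_\ell$ and all members of~$\LL$. Then $\Delta$ contains a nonabelian free group that acts trivially on~$H(\tau)$ for all $\tau \in \LL$, and in which no nontrivial element acts as a scalar on~$H(\sigma_\ell)$.
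\end{Cor}
\begin{proof}
\begin{parlist}
\item
Suppose that $\Ker(\tau) \subset \Ker(\sigma_\ell)$ for some $\tau \in \LL$. Then $Q_\ell$ is a quotient of the image of~$\tau$. This excludes characters, and it excludes $\ell' \ne \ell$ because $|Q_{\ell'}| = 8\ell'$. So $\tau$ is a surjection onto~$Q_\ell$ that differs from~$\sigma_\ell$ by an automorphism. Since $x$ and~$y$ are invariant, $\tau$ is odd, which is a contradiction.

\item
By Proposition~\ref{Kernel}, the kernel of~$\Delta$ on each~$H(\tau)$ is therefore a normal subgroup with infinite image on~$H(\sigma_\ell)$. By Proposition~\ref{Simple}, the closure of this image contains the identity component of the closure of~$\Delta$. This component is perfect, so the same property holds for the commutator subgroup of two such normal subgroups, and hence for their intersection. By induction, it holds for the common kernel of all~$H(\tau)$. The image of the common kernel in $\mathrm{PGL}(H(\sigma_\ell))$ is thus not virtually solvable. It contains a nonabelian free group by the Tits alternative (cf.~\cite{T}), and we lift its generators. \qedhere
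\end{parlist}
\end{proof}

\section{Tensor categories} \label{Sec2}
\subsection{Derived block spaces} \label{Derived}
Let $\CC$ be a modular category over an algebraically closed field, with coend~$L$ and dinatural transformation $\iota_X \colon X^* \ot X \to L$. We use the following facts from~\cite[Par.~2.3, 2.6, and~3.2]{LMSS1}. The group~$\Gamma_{g,1}$ acts projectively on~$L^{\ot g}$ by automorphisms in~$\CC$. Its generators $\mathfrak{t}_i$, $\mathfrak{s}_i$, and~$\mathfrak{n}_i$ act by certain morphisms $\fT$, $\fS$, and~$\fN$, applied to the $i$th factor or, for~$\fN$, to the $i$th and the $(i+1)$st factor. The morphisms $\fT$ and~$\fN$ are induced by the twists of~$X$ and of $X \ot Y^*$. The morphism~$\fS$ is obtained by inserting an integral of~$L$ into the second argument of a morphism $\fS' \colon L \ot L \to L$, which is induced by the double braiding of~$X$ and~$Y^*$ followed by the evaluation of~$X$. The resulting projective action on
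\[\TFT^m(\Sigma_g) = \Ext^m_\CC(\1, L^{\ot g})\]
descends to~$\Gamma_g$.

\begin{Definition}
We denote by $K_m \subset \Gamma_g$ the normal subgroup of those classes that act as a scalar on~$\TFT^j(\Sigma_g)$ for each $j \le m$, and by $\tilde K_m$ its preimage in~$\Gamma_{g,1}$.
\end{Definition}

\begin{Proposition} \label{Stationary}
We have $K_m = K_{m-1}$ for all but finitely many~$m$.
\end{Proposition}
\begin{proof}
The endomorphisms of~$L^{\ot g}$ that induce scalars on~$\TFT^j(\Sigma_g)$ for all $j \le m$ form a linear subspace of the finite-dimensional space $\End(L^{\ot g})$. These subspaces decrease with~$m$, and they determine the groups~$\tilde K_m$.
\end{proof}

\subsection{Finite supergroups} \label{Super}
Let $G$ be a finite group with a central involution~$u$, and let $W'$ be a finite-dimensional $G$-module on which $u$ acts as~$-1$. We regard $W = W' \oplus W'^*$ as a purely odd abelian supergroup and form $\G = W \rtimes G$. Its function algebra is $R = \Lambda(W^*) \ot \C^G$, and its group algebra is $\C\G = \Lambda(W) \rtimes G$.

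Summation over~$G$ and Berezin integration over~$W$ define a Frobenius form~$\int$ on~$R$. Since $W$ has even dimension and trivial determinant, this form is even and is invariant under left translation, right translation, and inversion. We compute with points of~$\G$, that is, after extending scalars to an arbitrary supercommutative algebra. A point~$b$ is then an even grouplike element of~$\C\G$. A point~$a$ also determines an even element $\delta_a$ of~$R$ by the condition $\int \delta_a r = r(a)$. We have $r\delta_a = r(a)\delta_a$ and $\int r(a)\delta_a \, da = r$, so that integrating an expression containing $\delta_a\delta_c$ over~$c$ sets $c=a$. As all these elements are even, no signs occur.

The Drinfel'd double $D = R \rtimes \C\G$ is the Hopf superalgebra with
\[b\,\delta_a = \delta_{bab^{-1}}\, b, \qquad \Delta(\delta_a b) = \int \delta_c b \ot \delta_{ac^{-1}} b \; dc, \qquad S(\delta_a b) = b^{-1}\delta_{a^{-1}}.\]
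It is quasitriangular with R-matrix $\int \delta_a \ot a^{-1} da$. The monodromy matrix and a ribbon element are
\[Q = \iint h^{-1}\delta_c \ot \delta_h c^{-1} \; dc\, dh \qquad \text{and} \qquad v = \int \delta_a a^{-1} \, da.\]
Indeed, the invariance of the integral shows that $v$ is central, that $S(v)=v$, and that
\begin{equation} \label{Coprod}
\Delta(v) = \iint \delta_c (hc)^{-1} \ot \delta_h (hc)^{-1} \; dc\, dh = Q(v \ot v).
\end{equation}
A two-sided integral in~$D^*$ is given by $\lambda(\delta_a b) = \delta_1(b)$.

Let $\DD$ be the category of finite-dimensional $D$-supermodules on which $u$ acts as the parity operator. It is a finite ribbon category. Conjugation by~$u$ is the parity automorphism of~$D$, so forgetting the grading identifies~$\DD$, as an abelian category, with the category of ordinary $D$-modules.

\subsection{The action on the coend} \label{Coend}
The description of the coend in~\cite[Par.~2.4]{LMSS1} carries over from vector spaces to super vector spaces. So $L = D^*$ with the coadjoint action, its integral is~$\lambda$, and in Sweedler notation
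\begin{align*}
\fT(\phi)(d) &= \phi(dv), \qquad \fS(\phi)(d) = \phi(Q^1)\,\lambda(S(Q^2)d),\\
\fN(\phi \ot \phi')(d \ot d') &= \phi(d v_{(1)})\,\phi'(S(v_{(2)})d').
\end{align*}
We identify $\phi \in L$ with the function $f(a,b) = \phi(\delta_a b^{-1})$ on~$\G^2$. Then $L^{\ot g}$ becomes the algebra of functions on $\Hom(F,\G) = \G^{2g}$, with coordinates $a_i = \rho(\alpha_i)$ and $b_i = \rho(\beta_i)$.

\begin{Proposition} \label{Natural}
The category~$\DD$ is modular. On~$L^{\ot g}$, the supergroup~$\G$ acts by conjugation, and $r \in R$ acts by multiplication with the function $\rho \mapsto r(\rho(\delta))$. The projective action of~$\Gamma_{g,1}$ is induced by the linear action $(\varphi.f)(\rho) = f(\rho \circ \varphi)$.
\end{Proposition}
\begin{proof}
\begin{parlist}
\item
The statement about~$\G$ is immediate. We have $\Delta(r) = \iint r(hc)\,\delta_c \ot \delta_h \, dc\,dh$. In the product $S(\delta_c)\,\delta_a b^{-1}\,\delta_h$, the integrations set $c = a^{-1}$ and $h = bab^{-1}$. So $r$ acts on~$L$ by multiplication with $r([a,b]^{-1})$, and on~$L^{\ot g}$ as asserted.

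\item
From $\delta_a b^{-1} v = \delta_a (ba)^{-1}$, we get $\fT(f)(a,b) = f(a,ba)$. For~$\fS$, we have
\[\fS(f)(a,b) = \iint \phi(h^{-1}\delta_c)\; \lambda(c\,\delta_{h^{-1}}\delta_a b^{-1}) \; dc\, dh.\]
The integrations set $h = a^{-1}$ and $c = b$, so that
\[\fS(f)(a,b) = \phi(a\delta_b) = f(aba^{-1}, a^{-1}).\]
For~$\fN$, we insert~\eqref{Coprod}. The first factor sets $c = bab^{-1}$ and the second sets $h = a'^{-1}$. With $\mu = hc = a'^{-1}bab^{-1}$, this gives
\[\fN(f \ot f')(a,b,a',b') = f(a,\mu b)\; f'(\mu a' \mu^{-1}, b'\mu^{-1}).\]
These are exactly the substitutions by which $\mathfrak{t}_i$, $\mathfrak{s}_i$, and~$\mathfrak{n}_i$ act on~$F$ (cf.~\cite[Prop.~1.6]{LMSS1}).

\item
The formula just obtained shows that $\fS$ is injective. Hence $\phi \mapsto \phi(Q^1)Q^2$ is injective, and the Hopf pairing $\phi(Q^1)\phi'(S(Q^2))$ of~$L$ is nondegenerate. This is equivalent to modularity (cf.~\cite[Thm.~1.1]{Sh}). \qedhere
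\end{parlist}
\end{proof}

\subsection{Simple currents} \label{Currents}
Suppose in addition that $\Theta \subset G$ is a central elementary abelian $2$-subgroup that acts trivially on~$W$, and that $z \mapsto \chi_z$ is a homomorphism from~$\Theta$ to $\Hom(G,\mu_2)$ such that each~$\chi_z$ is trivial on~$\Theta$ and on~$u$. Let $J_z \in \DD$ be the even one-dimensional module on which $r \in R$ acts by~$r(z)$ and $\G$ acts by~$\chi_z$. We have $J_z \ot J_{z'} = J_{zz'}$, and all braidings and twists of these objects are trivial. So
\[A = \bigoplus_{z \in \Theta} J_z\]
is a connected commutative special Frobenius algebra. The local modules over such an algebra in a modular category form a modular category (cf.~\cite{LW}), which we denote by~$\CC$.

The double braiding with~$J_z$ is the action of the central involution $\chi_z z \in D$. So $\DD$ is the direct sum of subcategories~$\DD_\epsilon$, indexed by the characters~$\epsilon$ of~$\Theta$, and this decomposition is a grading. If $\DD_0$ is the trivial component, the local modules are the $A$-modules in~$\DD_0$. The functor $I = A \ot - \colon \DD_0 \to \CC$ is an exact ribbon functor that is left adjoint to the forgetful functor, and every object of~$\CC$ is a direct summand of some~$I(X)$.

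The coend~$L$ of~$\DD$ lies in~$\DD_0$. It is the direct sum of the coends~$L_\epsilon$ taken over~$\DD_\epsilon$, which are the common eigenspaces of the operators $\fX_z(\phi)(d) = \phi(d\chi_z z)$. Passing from $X$ to $J_z \ot X$ defines further automorphisms~$\fY_z$ of~$L$, which are given by convolution with the character of~$J_z$. In coordinates, we have
\[\fX_z(f)(a,b) = \chi_z(a)\, f(a,bz) \qquad \text{and} \qquad \fY_z(f)(a,b) = \chi_z(b)\, f(az,b).\]
These operators commute. Let $M \subset L_0$ be their common fixed subobject. Then $M^{\ot g}$ consists of the functions with
\begin{equation} \label{Sign}
f(\rho\eta) = \kappa(\eta,\rho) f(\rho), \qquad \text{where} \quad \kappa(\eta,\rho) = \prod_{i=1}^g \chi_{\eta(\alpha_i)}(\rho(\beta_i))\, \chi_{\eta(\beta_i)}(\rho(\alpha_i)),
\end{equation}
for all $\eta \in \Hom(F,\Theta)$. The sign~$\kappa$ is an intersection pairing modulo two, so $M^{\ot g}$ is stable under~$\Gamma_{g,1}$.

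\begin{Proposition} \label{Condense}
The derived block spaces of~$\CC$ are
\[\TFT^m(\Sigma_g) \cong \bigoplus_{z \in \Theta} \Ext^m_\DD(J_z, M^{\ot g}),\]
with the action induced by the action of~$\Gamma_{g,1}$ on~$M^{\ot g}$.
\end{Proposition}
\begin{proof}
\begin{parlist}
\item
Let $L_\CC$ be the coend of~$\CC$. As $I$ preserves coends, there is a unique morphism $p \colon I(L_0) \to L_\CC$ with $p \circ I(\iota_X) = \iota_{I(X)}$. We can compute~$L_\CC$ on the full subcategory of the objects~$I(X)$, since all other objects are direct summands of these. Its morphisms are generated by the morphisms~$I(f)$ and the isomorphisms $I(J_z \ot X) \cong I(X)$. Dinaturality for the first kind is built into~$I(L_0)$, and dinaturality for the second kind says that $p \circ I(\fY_z) = p$. So $p$ is the projection to the coinvariants of the~$\fY_z$, and it restricts to an isomorphism $I(M) \to L_\CC$.

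\item
Because $I$ is a ribbon functor, $p$ is a Hopf algebra morphism and intertwines $\fT$, $\fN$, and~$\fS'$. Let $\lambda_\epsilon \in L_\epsilon$ be the components of~$\lambda$. The multiplication of~$L$ respects the grading, so $\lambda_0$ is an integral of~$L_0$. In coordinates,
\[\lambda_0(a,b) = \frac{1}{|\Theta|} \sum_{z \in \Theta} \chi_z(a)\,\delta_z(b),\]
which is nonzero and lies in~$M$. Its image under~$p$ is therefore a nonzero integral of~$L_\CC$.

\item
The double braiding of $J_z \ot X$ with an object of~$\DD_\epsilon$ is that of~$X$ multiplied by~$\epsilon(z)$. This gives $\fS'(\fY_z(f) \ot \lambda_\epsilon) = \epsilon(z)\,\fS'(f \ot \lambda_\epsilon)$. For $f \in M$, only the trivial character can therefore contribute to~$\fS(f)$, so that $\fS(f) = \fS'(f \ot \lambda_0)$. By the second step, $p$ intertwines~$\fS$ on~$I(M)$ up to a nonzero scalar.

The isomorphism $I(M^{\ot g}) \cong L_\CC^{\ot g}$ is thus projectively equivariant. The assertion now follows from the natural isomorphism $\Ext^m_\CC(\1,I(X)) \cong \Ext^m_\DD(\1, A \ot X)$ and the self-duality of the~$J_z$. \qedhere
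\end{parlist}
\end{proof}

\section{Derived functors} \label{Sec3}
\subsection{The derived block spaces} \label{Computation}
We keep the notation of Paragraph~\ref{Currents}. Let $\mathcal{R}$ be the finite set of those $\rho \in \Hom(F,G)$ that satisfy $\rho(\delta) \in \Theta$. Since $\Theta$ acts trivially on~$W$, each $\rho \in \mathcal{R}$ turns $W$ into a local system~$W_\rho$ on~$\Sigma_g$. We write $W^\rho$ for its space of invariants.

The group $G \times \Hom(F,\Theta)$ acts on~$\mathcal{R}$ by conjugation and multiplication. An element $(h,\eta)$ of the stabilizer~$S_\rho$ acts on the local system~$W_\rho$ through~$h$. We denote by $\C_\rho$ the one-dimensional $S_\rho$-module on which it acts by $\chi_{\rho(\delta)}(h)\,\kappa(\eta,\rho)$. Finally, let $\Delta \subset \Gamma_{g,1}$ be the subgroup of finite index that fixes every element of $\Hom(F,G)$.

\begin{Proposition} \label{Formula}
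As representations of~$\Delta$, we have
\[\TFT^m(\Sigma_g) \cong \bigoplus_{[\rho]} \Big(\Lambda\big(H(W_\rho)^*\big) \ot \Sym^m(W^\rho \oplus W^\rho) \ot \C_\rho\Big)^{S_\rho},\]
where the sum runs over the orbits in~$\mathcal{R}$ and $\Delta$ acts only on the first tensor factor.
\end{Proposition}
\begin{proof}
\begin{parlist}
\item
The lifts of $\rho \in \Hom(F,G)$ to~$\G$ form the odd vector space~$C_\rho$ of crossed homomorphisms from~$F$ to~$W$. So $L^{\ot g} = \bigoplus_\rho \Lambda(C_\rho^*)$.

For $z \in \Theta$, the characteristic function of the component~$Wz$ of~$\G$ is a central idempotent of~$D$ that acts as the identity on~$J_z$. As $z$ acts trivially on~$W$, this idempotent cuts out the algebra $\Lambda(W \oplus W^*) \rtimes G$. By Proposition~\ref{Natural}, it selects the summands with $\rho(\delta) = z$. On these summands, $W$ acts by contraction through~$d^0$ and $W^*$ acts by multiplication through~$d^1$, where $d^0$ and~$d^1$ are the differentials of the complex~\eqref{Complex} for~$W_\rho$.

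\item
Let $H^0 = \Ker(d^0)$ and $H^2 = W/\Img(d^1)$. The subspace $E' = H^0 \oplus (H^2)^*$ of $W \oplus W^*$ acts by zero. We choose an $S_\rho$-invariant complement~$E$. Splitting the complex~\eqref{Complex} shows that $\Lambda(C_\rho^*)$ is free over~$\Lambda(E)$, and that its socle is canonically
\[\Lambda(H(W_\rho)^*) \ot \det(\Img(d^1))^*.\]
The Koszul resolution therefore gives
\[\Ext^m_{\Lambda(W \oplus W^*)}(\C, \Lambda(C_\rho^*)) \cong \Lambda(H(W_\rho)^*) \ot \det(\Img(d^1))^* \ot \Sym^m(E'^*),\]
and this isomorphism is compatible with all module automorphisms of~$\Lambda(C_\rho^*)$, in particular with~$\Delta$.

\item
The space $\Img(d^1)$ is the sum of the nontrivial isotypic components of~$W_\rho$. Because $W = W' \oplus W'^*$, both $\Img(d^1)$ and~$W^\rho$ are sums of an $S_\rho$-module and its dual. So the determinant line is trivial and $E'^* \cong W^\rho \oplus W^\rho$.

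To obtain $\Ext^m_\DD(J_z, M^{\ot g})$, it remains to tensor with~$\chi_z$, to take $G$-invariants, and to impose~\eqref{Sign}. Together with Proposition~\ref{Condense}, this yields the assertion. \qedhere
\end{parlist}
\end{proof}

\subsection{The categories} \label{Categories}
Let $n_1,\dots,n_k$ be positive integers, and choose distinct odd primes $\ell_1,\dots,\ell_k$. We write $Q_i = Q_{\ell_i}$ and denote its two-dimensional representation by~$U_i$. Let $\tilde Q_i$ be the central extension of~$Q_i$ by a group~$\langle z_i \rangle$ of order two that is defined by the cocycle $(q,q') \mapsto x(q)y(q')$. We set
\[G = \langle u \rangle \times \prod_{i=1}^k \big(\tilde Q_i \times \mu_{2n_i}\big) \qquad \text{and} \qquad W' = \C \oplus \bigoplus_{i=1}^k (U_i \oplus V_i).\]
Here $u$ acts as~$-1$ on all summands, $\tilde Q_i$ acts on~$U_i$ through~$Q_i$, and $\mu_{2n_i}$ acts on $V_i = \C$ by multiplication. All other actions are trivial. We take $\Theta = \langle z_1,\dots,z_k \rangle$, and we let $\chi_{z_i}$ be the character that is $t \mapsto t^{n_i}$ on~$\mu_{2n_i}$ and trivial on the other factors. The hypotheses of Paragraph~\ref{Currents} are satisfied, and we denote the resulting modular category by $\CC(n_1,\dots,n_k)$.

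For $\rho \in \mathcal{R}$, the summand~$U_i$ of~$W'_\rho$ is given by a homomorphism $\tau_i \colon \pi \to Q_i$, namely by the $Q_i$-component of~$\rho$ multiplied by the sign character coming from its $\langle u \rangle$-component. The exponent of~$z_i$ in~$\rho(\delta)$ is the value of the class $x \cup y$ on the $Q_i$-component. Since $x(-1) = y(-1) = 0$, the sign character does not change this value. So $z_i$ occurs in~$\rho(\delta)$ if and only if $\tau_i$ is odd.

We now fix $g \ge 3$ and set
\[m_i = \max(0, n_i - 2g).\]
Let $\LL_m$ be the finite set of local systems that consists of
\begin{enumerate}
\item all characters of~$\pi$ with values in~$\mu_2$ or in some~$\mu_{2n_i}$,
\item all even homomorphisms from~$\pi$ to some~$Q_i$,
\item all odd homomorphisms from~$\pi$ to those~$Q_i$ for which $m_i \le m$.
\end{enumerate}
Since $F$ is free, they all lift to~$G$ and are therefore fixed by~$\Delta$. Let $P_m \subset \Delta$ be the subgroup that acts trivially on~$H(\tau)$ for all $\tau \in \LL_m$.

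\begin{Lemma} \label{Upper}
We have $P_m \subset \tilde K_m$.
\end{Lemma}
\begin{proof}
Suppose that the summand of~$\rho$ in Proposition~\ref{Formula} is nonzero in degree $j \le m$ and that $\tau_i$ is odd. The central subgroup~$\mu_{2n_i}$ is contained in~$S_\rho$ and acts on~$\C_\rho$ with weight~$n_i$. The first cohomology of a character has dimension at most~$2g$, so the weights on the exterior algebra lie between $-2g$ and~$2g$. The weights on the symmetric power lie between $-j$ and~$j$. An invariant vector requires their sum to be congruent to~$n_i$ modulo~$2n_i$, which forces $2g + j \ge n_i$. Hence $m_i \le m$.

For every nonzero summand in degree at most~$m$, the local system~$W_\rho$ is therefore a sum of members of~$\LL_m$ and their duals. So $P_m$ acts trivially on it.
\end{proof}

\begin{Lemma} \label{Lower}
Every $\varphi \in \tilde K_m \cap \Delta$ acts as a scalar on~$H(\tau')$ for each irreducible constituent~$\tau'$ of each $\tau \in \LL_m$. Moreover, $P_m$ has finite index in~$\tilde K_m$.
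\end{Lemma}
\begin{proof}
\begin{parlist}
\item
We lift~$\tau$ to a homomorphism~$\rho$ from~$F$ to the corresponding factor $\langle u \rangle$, $\mu_{2n_i}$, or~$\tilde Q_i$ of~$G$. Then $\rho \in \mathcal{R}$, and $\tau$ is an $S_\rho$-stable summand of~$W'_\rho$. The sign~$\kappa(\eta,\rho)$ is trivial on~$S_\rho$: If $\tau$ is a character, then $\rho$ is central and hence $\eta = 1$. Otherwise, all characters $\chi_z \circ \rho$ are trivial.

\item
If $\rho(\delta) = 1$, we set $j=0$ and $Y = \C$. In the remaining case, $\tau$ is an odd homomorphism to some~$Q_i$. We then set $j = m_i$, choose $\epsilon \in \{0,1\}$ congruent to~$n_i$ modulo two, and define
\[Y = \Lambda^{n_i - m_i}\big(H(V_i)^*\big) \ot \Lambda^\epsilon\big(H(\C)^*\big) \ot \Sym^{m_i}(V_i^*) \ot \C_\rho.\]
Here $V_i$ and the first summand~$\C$ of~$W'$ are trivial local systems, so $Y \ne 0$ because $n_i - m_i \le 2g$. The group~$\mu_{2n_i}$ acts on~$Y$ with weight $-n_i + n_i = 0$, and $u$ acts by $(-1)^{n_i+\epsilon} = 1$. The other factors of~$G$ act trivially. So $S_\rho$ acts trivially on~$Y$.

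\item
The exterior algebra on $H(\tau)^* \oplus H(\tau^*)^*$ contains $\C$ in degree zero and $\End(H(\tau))$ in degree two. By Proposition~\ref{Formula}, the space $\TFT^j(\Sigma_g)$ therefore contains the $\Delta$-module
\[Y \oplus \big(\End_{S_\rho}(H(\tau)) \ot Y\big).\]
Since $j \le m$, the class~$\varphi$ acts on both summands by the same scalar. So it commutes with $\End_{S_\rho}(H(\tau))$. If we decompose~$\tau$ into isotypic components, $S_\rho$ acts on the multiplicity spaces, while $\varphi$ acts on the spaces~$H(\tau')$. It follows that $\varphi$ commutes with $\End(H(\tau'))$, which proves the first assertion.

By Lemma~\ref{Det}, only finitely many scalars can occur. So $P_m$ has finite index in $\tilde K_m \cap \Delta$, and hence in~$\tilde K_m$. \qedhere
\end{parlist}
\end{proof}

\subsection{The kernel filtration} \label{Filtration}
We can now determine where the kernel drops.

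\begin{Theorem} \label{Main}
Let $g \ge 3$ and $m \ge 1$, and consider the category $\CC(n_1,\dots,n_k)$.
\begin{enumerate}
\item If $m \ne n_i - 2g$ for all~$i$, then $K_{m-1}/K_m$ is finite.
\item If $m = n_i - 2g$ for some~$i$, then $K_{m-1}$ contains a nonabelian free subgroup of the Torelli group whose projective action on~$\TFT^m(\Sigma_g)$ is faithful.
\end{enumerate}
Consequently, a set of positive integers is the set of all~$m$ with infinite $K_{m-1}/K_m$ for some modular category over~$\C$ if and only if it is finite.
\end{Theorem}
\begin{proof}
\begin{parlist}
\item
In the first case, we have $\LL_{m-1} = \LL_m$ and hence $P_{m-1} = P_m$. By Lemma~\ref{Upper} and Lemma~\ref{Lower}, this group is a subgroup of finite index in both $\tilde K_{m-1}$ and~$\tilde K_m$. So $K_{m-1}/K_m \cong \tilde K_{m-1}/\tilde K_m$ is finite.

\item
In the second case, $\LL_{m-1}$ contains no odd homomorphism to~$Q_i$, whereas $\LL_m$ contains the irreducible local system~$\sigma_{\ell_i}$. By Corollary~\ref{Free}, there is a nonabelian free group $\Phi \subset P_{m-1}$ in which no nontrivial element acts as a scalar on~$H(\sigma_{\ell_i})$. We have $\Phi \subset \tilde K_{m-1}$ by Lemma~\ref{Upper}, and $\Phi \cap \tilde K_m$ is trivial by Lemma~\ref{Lower}.

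Since $\tilde K_m$ contains the kernel of $\Gamma_{g,1} \to \Gamma_g$, the group~$\Phi$ embeds into~$K_{m-1}$, and none of its nontrivial elements acts as a scalar on~$\TFT^m(\Sigma_g)$. It lies in the Torelli group because $\LL_{m-1}$ contains the trivial character.

\item
The set in the last statement is always finite by Proposition~\ref{Stationary}. Conversely, the set $\{d_1,\dots,d_k\}$ is realized by $\CC(d_1 + 2g, \dots, d_k + 2g)$. \qedhere
\end{parlist}
\end{proof}

The free subgroup constructed here acts trivially in all degrees below~$m$, even for the linear action of Proposition~\ref{Formula}. This has the following consequence:

\begin{Cor}
For all $g \ge 3$ and $m \ge 1$, there is a modular category over~$\C$ for which $\TFT^m(\Sigma_g)$ is not projectively isomorphic to a subquotient of a direct sum of tensor products of $\TFT^0(\Sigma_g), \dots, \TFT^{m-1}(\Sigma_g)$ and their duals, even after restriction to a subgroup of finite index.
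\end{Cor}

For a fixed category $\CC(n_1,\dots,n_k)$, Theorem~\ref{Main} also shows that each infinite drop moves down by two degrees when the genus grows by one, and that none is left once $2g \ge \max_i n_i$. We do not know whether, for every modular category, the group~$K_m$ has finite index in~$K_0$ for all~$m$ when the genus is sufficiently large.

\end{document}
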